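\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\ind}{ind}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ww}{\mathcal{W}}
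\newcommand{\sG}{\mathsf{G}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\La}{\Lambda}

\begin{document}

\title{Cuspidal $\ell$-modular representations of $p$-adic classical groups\\ without covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Kurinczuk and Stevens proved that the irreducible cuspidal representations of a $p$-adic classical group, for $p$ odd and over any algebraically closed field of characteristic different from $p$, are exactly the representations compactly induced from cuspidal types. We give a short proof, which treats all coefficient fields at once and uses neither covers nor Hecke algebras. Both halves of the theorem come from following a semisimple character along a line in the building of the centraliser.
\end{abstract}

\section{Introduction}

The irreducible cuspidal representations of a reductive $p$-adic group are expected to be compactly induced from open subgroups which are compact modulo the centre. This should hold over the complex numbers and also over fields of characteristic $\ell\neq p$, which arise in the study of congruences. For classical groups with $p$ odd, the complex case is due to Stevens~\cite{St08}, with corrections by Miyauchi and Stevens~\cite{MiSt}, and the general case to Kurinczuk and Stevens~\cite{KS}. The purpose of this article is to simplify the proof.

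Let $G$ be a unitary, symplectic or special orthogonal group over a non-archimedean local field of odd residual characteristic $p$. As in~\cite{MiSt}, we exclude the split torus $\SO(1,1)$, for which no representation induced from a compact subgroup is irreducible. Let $R$ be an algebraically closed field of characteristic different from $p$. We prove the main theorem of~\cite{KS}, with the same list of cuspidal types (recalled in Section~\ref{sec:types}).

\begin{theoremA}[Theorems~\ref{thm:irred} and~\ref{thm:exhaust}]\leavevmode
\begin{enumerate}
\item If $(J,\lambda)$ is a cuspidal type, then $\ind_J^G\lambda$ is irreducible and cuspidal.
\item Every irreducible cuspidal $R$-representation of $G$ is isomorphic to $\ind_J^G\lambda$ for some cuspidal type $(J,\lambda)$.
\end{enumerate}
\end{theoremA}

The known proofs of (ii) start from a semisimple character contained in the representation. They show that, unless it leads to a cuspidal type, it leads to a Bushnell--Kutzko cover and so to a non-zero Jacquet module. Building the cover requires a comparison of $\beta$-extensions relative to different vertices, bounds on intertwining, the structure of finite Hecke algebras, covers in general linear groups, and several case distinctions~\cite[\S\S4--7]{St08}. In~\cite{KS} these steps are adapted to characteristic $\ell$, and (i) is proved by a reduction to level zero which rests on the intertwining of Heisenberg representations attached to two lattice sequences. Covers are also the method of Skodlerack~\cite{Sk} for quaternionic forms. The recent work~\cite{HKSS} still relies on them to know which semisimple characters occur in cuspidal representations.

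We use none of these steps. A self-dual semisimple character $\theta$ is attached to an element $\beta$ of the Lie algebra and a point $x$ in the building of its centraliser $G_E$. It is a character of a normal subgroup $H^1_x$ of a compact open subgroup $J_x$. A cocharacter $\mu$ of $G_E$ defines opposite unipotent radicals $U,U^-$ in $G$. If $\mu$ splits $x$, it also defines a line $x+t\mu$ in the building.

\begin{theoremB}[Theorem~\ref{thm:jacquet}]
Suppose that $\mu$ splits $x$, and let $\pi$ be a smooth $R$-representation of $G$. A non-zero vector of $\pi$ which transforms by $\theta$ under $H^1_x$ and is fixed by $J_x\cap U^-$ has non-zero image in the Jacquet module $\pi_U$.
\end{theoremB}

The reason is that, for consecutive points $x_n,x_{n+1}$ of a fine enough subdivision of the line,
\[
J_{x_n}\cap U=H^1_{x_{n+1}}\cap U,\qquad H^1_{x_n}\cap U^-=J_{x_{n+1}}\cap U^-.
\]
Averaging over $J_{x_n}\cap U$ therefore turns a vector of the stated kind at $x_n$ into one of the same kind at $x_{n+1}$. This operation is the tensor product of an operator on a Heisenberg representation and an operator on a representation of a finite reductive group, and both are injective. When $\pi$ is cuspidal, Theorem~B gives all three conditions in the definition of a cuspidal type at once: the centre of $G_E$ is compact, $x$ is a vertex, and the level zero part is cuspidal. Part (i) of Theorem~A follows from the same lines by Mackey theory.

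The closest earlier work is that of Dat~\cite{Dat}, and the idea of controlling a Jacquet module by moving along a half-line and applying a theorem of Howlett--Lehrer type at each step is taken from there. It has its origin in level zero arguments such as those of Moy and Prasad~\cite{MP}. Dat's aim is second adjointness. For it he extends the Howlett--Lehrer theorem to smooth integral models and applies this to semisimple characters~[ibid., \S\S3, 5, 7, 8], and Theorem~B is a variant of his results. Our contribution is to carry out the argument inside the groups $J_x$, where the original theorem for finite groups suffices, and to deduce Theorem~A from it directly. The proof of (i) adapts Fintzen's argument for Yu's representations~\cite[Theorem~3.1]{Fi}. Extending a Heisenberg representation by way of a Sylow subgroup goes back to~\cite[\S5.2]{BK} and~\cite[\S4]{St08}. We do it by the group-theoretic transfer, which works at every point $x$ and in every characteristic.

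Apart from standard Bruhat--Tits theory and representation theory, we quote three things: the basic properties of semisimple characters, the fact that every representation contains one, and the Howlett--Lehrer theorem. The first two are also the starting point of~\cite{St08,KS}. No result of~\cite{KS} is used in the proof, and the other theorems of that paper are not our subject (but see Remark~\ref{rem:conj}).

\section{Notation and background}

Let $F_0$ be a non-archimedean local field of odd residual characteristic $p$, and let $F/F_0$ have degree at most two. Let $(V,h)$ be a non-degenerate $\pm$-hermitian space over $F$, and put $A=\End_F(V)$. We write $G^+$ for the isometry group and $G$ for the group of points of its identity component. Since $\SO(1,1)$ is excluded, the centre of $G$ is compact.

\subsection{Representations}

All representations are smooth, on $R$-vector spaces. For a compact pro-$p$ group $K$, we write $e_K$ for the operator of averaging over $K$. If $U$ is the unipotent radical of a parabolic subgroup of $G$, a vector $v$ of $\pi$ has image zero in $\pi_U$ if and only if $e_Kv=0$ for all sufficiently large compact open subgroups $K$ of $U$.

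A representation of $G$ is \emph{cuspidal} if $\pi_U=0$ whenever $U\neq1$. An irreducible representation with a non-zero compactly supported matrix coefficient is cuspidal~\cite[II.2.7, II.2.8]{Vig}. A representation of a finite connected reductive group is \emph{cuspidal} if the unipotent radicals of proper parabolic subgroups have no non-zero fixed vectors in it.

\begin{thm}[{Howlett--Lehrer~\cite[Theorem~2.4]{HL}}]\label{thm:HL}
Let $\sG$ be a finite connected reductive group in characteristic $p$, and let $\sU,\sU'$ be the unipotent radicals of two parabolic subgroups with a common Levi factor. Then right multiplication by $e_{\sU'}$ is an isomorphism $R[\sG]e_{\sU}\to R[\sG]e_{\sU'}$.
\end{thm}

In particular $e_{\sU'}\in R[\sG]e_{\sU}e_{\sU'}$. Hence $e_{\sU}$ is injective on the $\sU'$-fixed vectors of any representation of $\sG$.

\subsection{Lattice functions and gradings}

Let $[\La,n,0,\beta]$ be a self-dual semisimple stratum in $A$, possibly zero, in the sense of~\cite[\S2]{MiSt}. We write $E=F[\beta]=\bigoplus_iE_i$ and $V=\bigoplus_iV^i$ for the associated decompositions. Let $B$, $G_E^+$ and $G_E$ be the centralisers of $\beta$ in $A$, $G^+$ and $G$. The group $G_E$ is a product of connected classical groups and general linear groups over finite extensions of $F_0$, and we take its tori, cocharacters and building factor by factor.

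A self-dual $\fo_E$-lattice sequence $\La$ of $\fo_F$-period $e$ defines a lattice function $x(r)=\La(\lceil er\rceil)$, for $r\in\mathbb R$. Let $\Bb$ be the set of functions obtained in this way. It is the set of rational points of the enlarged building of $G_E$~\cite{BS,Le}. Every such $\La$ gives a semisimple stratum $[\La,n,0,\beta]$ for a suitable $n$, and the normalised critical exponent $k_0(\beta,\La)/e$ does not depend on $\La$~\cite[\S3.1]{St05}. For $x\in\Bb$ put
\[
\fa_{x,s}=\{a\in A: ax(r)\subseteq x(r+s)\text{ for all }r\},\qquad
\fa_{x,s+}=\bigcup_{s'>s}\fa_{x,s'},
\]
and let $\fb_{x,s}$, $\fb_{x,s+}$ be their intersections with $B$. The jumps of these filtrations lie in $\frac1e\ZZ$.

Let $P_x^+$ and $P_x$ be the stabilisers of $x$ in $G_E^+$ and $G_E$. Let $P_x^\circ$ be the parahoric subgroup of $G_E$ at $x$, with pro-$p$ radical $P^1_x=G_E\cap(1+\fb_{x,0+})$. The quotients of these three groups by $P^1_x$ are finite reductive groups $\sG_x^+\supseteq\sG_x\supseteq\sG_x^\circ$. The last is connected, and its index in the first is a power of $2$.

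A \emph{grading} $\mu$ is a decomposition $V=\bigoplus_{j\in\ZZ}V_j$ into $E$-submodules such that $h(V_j,V_k)=0$ for $j+k\neq0$. This is the same as a cocharacter of $G_E$, and we use additive notation for commuting gradings. The algebra $A$ is then graded by $A_k=\bigoplus_j\Hom_F(V_j,V_{j+k})$, and we put
\[
M_\mu=G\cap A_0,\qquad U_\mu=G\cap\Bigl(1+\bigoplus_{k>0}A_k\Bigr).
\]
The groups $M_\mu U_{\pm\mu}$ are opposite parabolic subgroups of $G$, and they are proper if $\mu\neq0$. We say that $\mu$ \emph{splits} $x$ if $x(r)=\bigoplus_j(x(r)\cap V_j)$ for all $r$. In that case, for $t\in\QQ$, we define $x+t\mu\in\Bb$ by
\[
(x+t\mu)(r)=\bigoplus_j\bigl(x(r-jt)\cap V_j\bigr).
\]
This point is also split by $\mu$, and
\begin{equation}\label{eq:filt}
\fa_{x+t\mu,s}=\bigoplus_k\,(\fa_{x,s-kt}\cap A_k).
\end{equation}

We use the following standard facts about the building of $G_E$ (see~\cite[\S\S2--3]{Tits}).
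\begin{itemize}
\item[(B1)] Any two points lie in an apartment. So if $x\neq y$ in $\Bb$, then $y=x+t\mu$ for some $\mu\neq0$ splitting $x$ and some rational $t>0$.
\item[(B2)] The gradings splitting $x$ are the cocharacters of the maximal split tori $T$ whose apartments contain $x$. These tori are conjugate under $P_x^\circ$. Each reduces to a maximal split torus of $\sG_x^\circ$ with the same cocharacters, and the normaliser of $T$ in $P_x^\circ$ maps onto the normaliser of the reduction.
\item[(B3)] For $\mu$ splitting $x$, let $\sU_\mu$ be the image of $P_x\cap U_\mu$ in $\sG_x$. It consists of the elements of $\sG_x\subseteq(\fb_{x,0}/\fb_{x,0+})^\times$ which differ from $1$ by terms of positive degree, as one sees by lifting with the Cayley transform. In the same way, if $\mu$ and $\nu$ commute and split $x$, then $\sU_\mu\cap\sU_\nu$ is the image of $P_x\cap U_\mu\cap U_\nu$. The groups $\sU_{\pm\mu}$ are the unipotent radicals of opposite parabolic subgroups of $\sG_x^\circ$, and every parabolic subgroup arises in this way.
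\end{itemize}
A cocharacter $\mu$ of a torus $T$ as in (B2) is \emph{generic} if it pairs non-trivially with every non-zero weight of $T$ in $A$. Then $\sU_\mu$ is a Sylow $p$-subgroup of $\sG_x^+$. For every $\nu$ splitting $x$, a small perturbation of a multiple of $\nu$ gives a generic $\mu$ with $U_\nu\subseteq U_\mu$.

We call $x$ \emph{cuspidal} if $G_E$ has compact centre and $P_x^\circ$ is a maximal parahoric subgroup. This says that the facet of $x$ in the enlarged building is a point, or equivalently that $\sG_x^\circ$ has no non-trivial central split torus. Thus:
\begin{itemize}
\item[(B4)] The point $x$ is cuspidal if and only if $\sU_\mu\neq1$ for every $\mu\neq0$ splitting $x$.
\end{itemize}
If $x$ is cuspidal then $G_E$ has no general linear factor, so the stratum is skew. Nor has $\sG_x$ such a factor, so $\fb_{x,0}$ is a maximal self-dual order.

\subsection{Semisimple characters}

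We recall the orders $\fH(\beta,x)\subseteq\fJ(\beta,x)$ of~\cite[\S3.2]{St05}. If $\beta=0$, both equal $\fa_{x,0}$. Otherwise let $\La$ define $x$, and put $r=-k_0(\beta,\La)>0$ and $s=r/2e$. By~\cite[Proposition~3.4]{St05}, the stratum $[\La,n,r,\beta]$ is equivalent to a semisimple stratum $[\La,n,r,\gamma]$ with $\gamma$ preserving each $V^i$. Then
\begin{equation}\label{eq:orders}
\fH(\beta,x)=\fb_{x,0}+\bigl(\fH(\gamma,x)\cap\fa_{x,s+}\bigr),\qquad
\fJ(\beta,x)=\fb_{x,0}+\bigl(\fJ(\gamma,x)\cap\fa_{x,s}\bigr),
\end{equation}
independently of the choice of $\gamma$. Let $\fH^1_x$ and $\fJ^1_x$ be the intersections of these orders with $\fa_{x,0+}$, write $\fJ_x=\fJ(\beta,x)$, and put
\[
H^1_x=G\cap(1+\fH^1_x),\quad J^1_x=G\cap(1+\fJ^1_x),\quad J_x=G\cap\fJ_x^\times,\quad J^+_x=G^+\cap\fJ_x^\times .
\]
Let $\Cc_x=\Cc_-(\La,0,\beta)$ be the set of self-dual semisimple characters of $H^1_x$. All these objects are equivariant for the action of $G_E$ on $\Bb$. For $\theta\in\Cc_x$, the following properties are in~\cite[\S3]{St05} and~\cite[\S\S5.1--5.2]{St08}, and, for self-dual strata which are not skew, in~\cite[\S8]{Dat} and~\cite[\S2]{MiSt}. The characters take values in the $p$-power roots of unity, so the properties hold over $R$.
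\begin{itemize}
\item[(S1)] The pro-$p$ groups $H^1_x\subseteq J^1_x$ are normal in $J^+_x$, which normalises $\theta$. We have $J^+_x=P^+_xJ^1_x$ and $J_x=P_xJ^1_x$, with quotients $\sG^+_x$ and $\sG_x$ by $J^1_x$. The group $J^1_x/H^1_x$ is abelian, and the pairing $(j,j')\mapsto\theta([j,j'])$ on it is non-degenerate. Hence $J^1_x$ has a unique irreducible representation $\eta$ containing $\theta$, and its dimension is a power of $p$.
\item[(S2)] The set of elements of $G$ which intertwine $\theta$ is $J^1_xG_EJ^1_x$.
\item[(S3)] For each $y\in\Bb$ there is a character $\theta_y\in\Cc_y$, the \emph{transfer} of $\theta$, which agrees with $\theta$ on $H^1_x\cap H^1_y$.
\item[(S4)] If $\mu$ splits $x$, then $K=(K\cap U_{-\mu})(K\cap M_\mu)(K\cap U_\mu)$ for $K=H^1_x$ and for $K=J^1_x$. The character $\theta$ is trivial on $H^1_x\cap U_{\pm\mu}$.
\end{itemize}
For a representation $\pi$ of $G$, we write $\pi^\theta$ for the subspace on which $H^1_x$ acts by $\theta$. It is stable under $J_x$.

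\begin{thm}[{\cite[Proposition~8.5]{Dat}}]\label{thm:char}
If $\pi$ is a non-zero $R$-representation of $G$, then $\pi^\theta\neq0$ for some self-dual semisimple stratum $[\La,n,0,\beta]$ and some $\theta\in\Cc_-(\La,0,\beta)$.
\end{thm}

We need this only for irreducible cuspidal $\pi$, where it goes back to~\cite[Theorem~5.1]{St05}.

\subsection{Cuspidal types}\label{sec:types}

Suppose that $x$ is cuspidal, and let $\theta\in\Cc_x$ and $\eta$ be as above. Choose $y\in\Bb$ such that $\fa_{y,0}\subseteq\fa_{x,0}$ and $\fb_{y,0}$ is a minimal self-dual order. Let $\eta_y$ be the irreducible representation of $J^1_y$ containing $\theta_y$. Let $\eta_{y,x}$ be the unique extension of $\eta$ to $P^1_yJ^1_x$ which induces the same representation of $G\cap(1+\fa_{y,0+})$ as $\eta_y$ does. A \emph{$\beta$-extension} is the restriction to $J_x$ of an extension of $\eta_{y,x}$ to $J^+_x$. This is the definition of~\cite[Proposition~3.7 and \S4]{St08} and~\cite[\S5]{KS}, and it does not depend on $y$. The existence of these representations over $R$ is proved in Section~\ref{sec:beta}.

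A \emph{cuspidal type} is a pair $(J_x,\kappa\otimes\tau)$, where $x$ is cuspidal, $\kappa$ is a $\beta$-extension, and $\tau$ is an irreducible representation of $\sG_x=J_x/J^1_x$ whose restriction to $\sG^\circ_x$ is cuspidal.

\section{Semisimple characters along a line}

Let $\mu$ be a grading which splits $x\in\Bb$. Put $M=M_\mu$, $U=U_\mu$ and $U^-=U_{-\mu}$. For $t\in\QQ$, we write $H^1_t$, $J^1_t$, $J_t$ for the groups attached to $x+t\mu$.

\begin{lemma}\label{lem:line}\leavevmode
\begin{enumerate}
\item\label{line1} The groups $H^1_t\cap M$ and $J^1_t\cap M$ do not depend on $t$.
\item\label{line2} If $t<u$, then $J_t\cap U\subseteq H^1_u\cap U$ and $J_u\cap U^-\subseteq H^1_t\cap U^-$.
\item\label{line3} There is a rational $\delta>0$ such that both inclusions are equalities whenever the open interval $(t,u)$ does not meet $\delta\ZZ$.
\item\label{line4} Every compact subgroup of $U$ lies in $J_t\cap U$ for large $t$.
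\item\label{line5} The image of $J_x\cap U$ in $\sG_x$ is $\sU_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $\gamma$ in~\eqref{eq:orders} can be chosen in $A_0$ (cf.\ the proof of~\cite[Proposition~5.4]{St08}). Indeed, decompose each $V^i$ into homogeneous $E_i$-lines which split $\La$, and select one line for each $i$. Apply~\cite[Proposition~3.4]{St05} to the stratum on the sum of the selected lines. This gives an element of $\End_F(E_i)$ for each $i$, and we let $\gamma$ act by it on every line in $V^i$. The lattice sequences on these lines differ only by shifts, so $[\La,n,r,\gamma]$ is semisimple and equivalent to $[\La,n,r,\beta]$.

Repeating this with $\gamma$ in place of $\beta$, we obtain elements $\beta=\gamma_0,\gamma_1,\dots,\gamma_l=0$ of $A_0$ and rational numbers $0=s_0<s_1<\dots<s_l$, where $s_{c+1}=-k_0(\gamma_c,\La)/2e$.

The same $\gamma_c$ and $s_c$ serve for every point $x+t\mu$. For each $V_j$ is an $F[\gamma_c]$-module, so $x+t\mu$ is an $\fo_{F[\gamma_c]}$-lattice function, and the normalised critical exponent of $\gamma_c$ is unchanged. Moreover the filtration on $A_0$ is independent of $t$, by~\eqref{eq:filt}, so the equivalences of strata persist.

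The centraliser $B_c$ of $\gamma_c$ is a graded subalgebra of $A$. Unwinding~\eqref{eq:orders} and using~\eqref{eq:filt}, we see that $\fH^1_{x+t\mu}$ and $\fJ_{x+t\mu}$ are graded, with
\[
\fH^1_{x+t\mu}\cap A_k=\sum_{c=0}^l B_c\cap A_k\cap\fa_{x,(s_c-kt)+},\qquad
\fJ_{x+t\mu}\cap A_k=\sum_{c=0}^l B_c\cap A_k\cap\fa_{x,s_c-kt}.
\]
Taking $k=0$ gives~\ref{line1}. Taking $k>0$ and $k<0$ gives~\ref{line2}, and~\ref{line4} follows because $B_l=A$.

For~\ref{line3}, choose $\delta$ so that $(s_c-r)/k\in\delta\ZZ$ for all $c$, all $r\in\frac1e\ZZ$, and all of the finitely many $k\neq0$ with $A_k\neq0$. If $(t,u)$ does not meet $\delta\ZZ$, the filtration has no jump strictly between $s_c-kt$ and $s_c-ku$, so the inclusions are equalities term by term.

Finally, $\fJ_x/\fJ^1_x=\fb_{x,0}/\fb_{x,0+}$ as graded algebras, so~\ref{line5} follows from (B3).
\end{proof}

\section{$\beta$-extensions}\label{sec:beta}

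Fix any point $x\in\Bb$ and $\theta\in\Cc_x$, and omit the subscript $x$ from $H^1$, $J^1$, $J$ and $J^+$. Let $\Ww$ be the space of $\eta$. In this section all gradings are assumed to split $x$. For such a grading $\mu$, put
\[
K_\mu=J\cap U_\mu,\qquad K^1_\mu=J^1\cap U_\mu,\qquad S_\mu=J^1K_\mu,\qquad \Ww_\mu=\Ww^{K^1_\mu}.
\]
By Lemma~\ref{lem:line}\ref{line5}, the pro-$p$ group $S_\mu$ is the inverse image of $\sU_\mu$ in $J$. We begin with a standard computation (cf.~\cite[\S7.2]{BK}).

\begin{lemma}\label{lem:heis}\leavevmode
\begin{enumerate}
\item\label{heis1} We have $\Ww=\bigoplus_u\eta(u)\Ww_\mu$, where $u$ runs over $K^1_{-\mu}/(H^1\cap U_{-\mu})$.
\item\label{heis2} The space $\Ww_\mu$ is an irreducible representation of $J^1\cap M_\mu$.
\item\label{heis3} The operator $e_{K^1_\mu}$ is injective on $\Ww_{-\mu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The commutators of $K^1_\mu$ with $J^1\cap M_\mu U_\mu$ lie in $H^1\cap U_\mu$, where $\theta$ is trivial, and similarly for $-\mu$. By (S1) and (S4), the pairing $\theta([\,\cdot\,,\cdot\,])$ therefore puts $K^1_\mu/(H^1\cap U_\mu)$ and $K^1_{-\mu}/(H^1\cap U_{-\mu})$ in perfect duality. The first of these abelian groups acts on $\Ww$, and the second permutes its eigenspaces simply transitively. This proves~\ref{heis1}. It also shows, with $\epsilon=e_{K^1_\mu}$, that
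\begin{equation}\label{eq:eue}
\epsilon\,\eta(u)\,\epsilon=0\qquad\text{for }u\in K^1_{-\mu}\setminus H^1 .
\end{equation}

By Burnside's theorem, $\End(\Ww_\mu)$ is spanned by the operators $\epsilon\,\eta(j)\,\epsilon$ with $j\in J^1$. By (S4) and~\eqref{eq:eue}, each of them is zero or is $\eta(m)\epsilon$ for some $m\in J^1\cap M_\mu$. This proves~\ref{heis2}.

By~\eqref{eq:eue} for $-\mu$, the operator $e_{K^1_{-\mu}}e_{K^1_\mu}$ acts on $\Ww_{-\mu}$ as the non-zero scalar $(K^1_\mu:H^1\cap U_\mu)^{-1}$. This proves~\ref{heis3}.
\end{proof}

A \emph{lift} of $g\in J^+$ is an element $a\in\GL(\Ww)$ such that $a\eta(j)a^{-1}=\eta(gjg^{-1})$ for all $j\in J^1$. By (S1), lifts exist and are unique up to scalars.

Let $u\in K_\mu$. A lift of $u$ preserves $\Ww_\mu$, because $u$ normalises $K^1_\mu$. On $\Ww_\mu$ it commutes with $J^1\cap M_\mu$, because $[u,J^1\cap M_\mu]\subseteq K^1_\mu$. By Lemma~\ref{lem:heis}\ref{heis2} it is a scalar there, so $u$ has a unique lift which is the identity on $\Ww_\mu$. These lifts are multiplicative in $u$, and they agree with $\eta$ on $K^1_\mu$. We conclude that
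\begin{quote}
\emph{$\eta$ has a unique extension $\eta_\mu$ to $S_\mu$ for which $K_\mu$ acts trivially on $\Ww_\mu$.}
\end{quote}
By uniqueness, if $a$ is a lift of $g\in P^+_x$, then
\begin{equation}\label{eq:equiv}
\eta_{g\mu}(gsg^{-1})=a\,\eta_\mu(s)\,a^{-1}\qquad\text{for }s\in S_\mu .
\end{equation}
In particular, $(S_{g\mu},\eta_{g\mu})=(S_\mu,\eta_\mu)$ if $g\in P_x\cap S_\mu$.

\begin{lemma}\label{lem:compat}
For any two gradings $\mu$ and $\nu$, the homomorphisms $\eta_\mu$ and $\eta_\nu$ agree on $S_\mu\cap S_\nu$.
\end{lemma}

\begin{proof}
Suppose first that $U_\nu\subseteq U_\mu$. For $u\in K_\nu$, the lifts $\eta_\mu(u)$ and $\eta_\nu(u)$ are both the identity on the non-zero space $\Ww_\mu\subseteq\Ww_\nu$, so they are equal.

Suppose next that $\mu$ and $\nu$ commute. By (B3) we have $S_\mu\cap S_\nu=J^1(K_\mu\cap K_\nu)$. For rational $t\in[0,1]$, let $\nu_t$ be a positive integral multiple of $(1-t)\mu+t\nu$ which is a grading. Then $K_\mu\cap K_\nu\subseteq K_{\nu_t}$. The group $U_{\nu_t}$ is constant on the intervals between finitely many rational values of $t$, and at each such value it is contained in the groups on the adjacent intervals. By the first case, the restriction of $\eta_{\nu_t}$ to $K_\mu\cap K_\nu$ is independent of $t$.

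In general we may assume, by the first case, that $\mu$ and $\nu$ are generic. By (B2), we can write $\nu=g\nu'$, with $g\in P^\circ_x$ and with $\mu,\nu'$ in the same torus $T$. The Bruhat decomposition of $\sG^\circ_x$ gives $g=sws'$, with $s\in P_x\cap S_\mu$, $s'\in P_x\cap S_{\nu'}$ and $w\in P^\circ_x$ normalising $T$. By~\eqref{eq:equiv}, conjugation by $s$ fixes $(S_\mu,\eta_\mu)$ and carries $(S_{w\nu'},\eta_{w\nu'})$ to $(S_\nu,\eta_\nu)$. Since $\mu$ and $w\nu'$ commute, the second case applies.
\end{proof}

\begin{thm}\label{thm:ext}
Let $\mu$ be generic. Then $\eta_\mu$ extends to $J^+$, and every such extension restricts to $\eta_\nu$ on $S_\nu$, for every grading $\nu$.
\end{thm}

\begin{proof}
Let $Z$ be the group of $p$-power roots of unity in $R$. Let $\widehat J$ be the group of pairs $(g,a)$, where $g\in J^+$ and $a$ is a lift of $g$ with $\det a\in Z$. As $\dim\Ww$ is a power of $p$, this is a central extension of $J^+$ by $Z$. The inverse image $\widehat S$ of $S_\mu$ has finite index $m$ prime to $p$. Since $S_\mu$ is pro-$p$, the formula
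\[
\varphi(s,a)=a\,\eta_\mu(s)^{-1}
\]
defines a homomorphism $\varphi:\widehat S\to Z$, which is the identity on $Z$.

Two elements of $\widehat S$ which are conjugate in $\widehat J$ have the same image under $\varphi$. To see this, we may assume that the conjugating element lies over some $g\in P^+_x$, because $J^+=J^1P^+_x$ and $J^1\subseteq S_\mu$. The claim is then~\eqref{eq:equiv} combined with Lemma~\ref{lem:compat} for $\mu$ and $g\mu$.

Consider the transfer of $\varphi$ in the sense of group theory, a homomorphism $\widehat J\to Z$. Its value at $z\in\widehat S$ is a product $\prod_i\varphi(g_i^{-1}z^{m_i}g_i)$, with $g_i^{-1}z^{m_i}g_i\in\widehat S$ and $\sum_im_i=m$. So it restricts to $\varphi^m$ on $\widehat S$. Raising to the power $m$ is an automorphism of $Z$, so $\varphi$ extends to a homomorphism $\Phi:\widehat J\to Z$. Then $g\mapsto\Phi(g,a)^{-1}a$ is a well-defined representation of $J^+$ extending $\eta_\mu$.

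By~\eqref{eq:equiv}, any extension of $\eta_\mu$ to $J^+$ restricts to $\eta_{g\mu}$ on $S_{g\mu}$ for all $g\in P^+_x$. By Sylow's theorem, $S_\nu$ lies in one of the groups $S_{g\mu}$, and Lemma~\ref{lem:compat} gives the last assertion.
\end{proof}

We call the restrictions to $J$ of these representations the \emph{adapted} extensions of $\eta$.

\begin{lemma}\label{lem:beta}
If $x$ is cuspidal, the $\beta$-extensions of $\eta$ are exactly its adapted extensions.
\end{lemma}

\begin{proof}
Take $\mu$ generic and $y=x+t\mu$, with $t>0$ small. By~\eqref{eq:filt}, we have $\fa_{y,0}\subseteq\fa_{x,0}$, the self-dual order $\fb_{y,0}$ is minimal, and $P^1_yJ^1=S_\mu$. It suffices to show that $\eta_\mu=\eta_{y,x}$. By Lemma~\ref{lem:line} and (S4),
\[
H^1_y=(H^1\cap U_{-\mu})(H^1\cap M_\mu)K_\mu,\qquad
J^1_y=(H^1\cap U_{-\mu})(J^1\cap M_\mu)K_\mu .
\]
So $J^1_y\subseteq S_\mu$ acts on $\Ww_\mu$ through $\eta_\mu$. This representation is irreducible by Lemma~\ref{lem:heis}\ref{heis2}, and it contains $\theta_y$ by (S3) and (S4), so it is $\eta_y$. Since $S_\mu/J^1_y=K^1_{-\mu}/(H^1\cap U_{-\mu})$, Lemma~\ref{lem:heis}\ref{heis1} gives $\eta_\mu\simeq\ind_{J^1_y}^{S_\mu}\eta_y$. Hence $\eta_\mu$ and $\eta_y$ induce the same representation of $Q=G\cap(1+\fa_{y,0+})$.

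This property characterises $\eta_\mu$. Indeed, another extension of $\eta$ with the same property is intertwined with $\eta_\mu$ by an element of $Q$. By (S2), that element lies in $Q\cap J^1G_EJ^1=S_\mu$, so the two extensions are equivalent.
\end{proof}

\section{Jacquet modules}

We keep the notation of Section~\ref{sec:beta}, and fix an adapted extension $\kappa$ of $\eta$. Let $W$ be a representation of $J$ on which $H^1$ acts by $\theta$. Since $J^1$ is pro-$p$, its restriction to $J^1$ is a direct sum of copies of $\eta$. So evaluation gives an isomorphism
\[
\kappa\otimes\tau\simeq W,\qquad\text{where }\tau=\Hom_{J^1}(\kappa,W)
\]
is a representation of $\sG_x$.

\begin{lemma}\label{lem:local}
Let $\mu$ split $x$. Then $W^{K_\mu}=\Ww_\mu\otimes\tau^{\sU_\mu}$, and $e_{K_\mu}$ is injective on $W^{K_{-\mu}}$.
\end{lemma}

\begin{proof}
The group $K^1_\mu$ acts trivially on $\tau$, so $e_{K^1_\mu}$ projects $W$ onto $\Ww_\mu\otimes\tau$. As $\kappa$ is adapted, $K_\mu$ acts on this subspace through the second factor. Therefore $e_{K_\mu}$ acts on $W$ as $e_{K^1_\mu}\otimes e_{\sU_\mu}$, which gives the first assertion. On $W^{K_{-\mu}}=\Ww_{-\mu}\otimes\tau^{\sU_{-\mu}}$, the first factor of this operator is injective by Lemma~\ref{lem:heis}\ref{heis3}, and the second by Theorem~\ref{thm:HL}.
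\end{proof}

\begin{thm}\label{thm:jacquet}
Let $\pi$ be a representation of $G$, let $\theta\in\Cc_x$, and let $\mu$ split $x$. Then the map $\pi\to\pi_{U_\mu}$ is injective on the $(J_x\cap U_{-\mu})$-fixed vectors of $\pi^\theta$.
\end{thm}

\begin{proof}
Write $M$, $U$, $U^-$ as in Lemma~\ref{lem:line}, and take $\delta$ as there. For integers $n\geq0$, put $x_n=x+n\delta\mu$ and let $\theta_n$ be the transfer of $\theta$ to $x_n$. By Lemma~\ref{lem:line}\ref{line1} and (S3), all the $\theta_n$ have the same restriction to the group $H^1_{x_n}\cap M=H^1_x\cap M$. Let $X_n$ be the space of $(J_{x_n}\cap U^-)$-fixed vectors in $\pi^{\theta_n}$, and put $e_n=e_{J_{x_n}\cap U}$.

By Lemma~\ref{lem:local} at the point $x_n$, the operator $e_n$ is injective on $X_n$. We claim that $e_nX_n\subseteq X_{n+1}$. A vector $w\in e_nX_n$ lies in $\pi^{\theta_n}$, since this space is stable under $J_{x_n}$. By Lemma~\ref{lem:line}\ref{line3} and (S4), the vector $w$
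\begin{itemize}
\item is fixed by $J_{x_n}\cap U=H^1_{x_{n+1}}\cap U$;
\item transforms by $\theta_{n+1}$ under $H^1_{x_n}\cap M=H^1_{x_{n+1}}\cap M$;
\item is fixed by $H^1_{x_n}\cap U^-=J_{x_{n+1}}\cap U^-$, which contains $H^1_{x_{n+1}}\cap U^-$.
\end{itemize}
By (S4) at $x_{n+1}$, it lies in $X_{n+1}$, as claimed.

The groups $J_{x_n}\cap U$ increase with $n$, so $e_n=e_ne_{n-1}\cdots e_0$. Hence $e_n$ is injective on $X_0$ for every $n$. By Lemma~\ref{lem:line}\ref{line4}, no non-zero vector of $X_0$ has image zero in $\pi_U$.
\end{proof}

\section{Exhaustion}

We now prove the two parts of Theorem~A.

\begin{thm}\label{thm:irred}
Let $(J,\lambda)$ be a cuspidal type, attached to $\theta\in\Cc_x$, and put $\Pi=\ind_J^G\lambda$. Then $\Pi^\theta\simeq\lambda$, and $\Pi$ is irreducible and cuspidal.
\end{thm}

\begin{proof}
Write $\lambda=\kappa\otimes\tau$. It is irreducible, because $\eta$ and $\tau$ are. By Lemma~\ref{lem:beta}, the extension $\kappa$ is adapted. Since $x$ and $\tau$ are cuspidal, (B4) and Lemma~\ref{lem:local} give
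\begin{equation}\label{eq:nofixed}
\lambda^{J\cap U_\mu}=0\qquad\text{for every }\mu\neq0\text{ splitting }x .
\end{equation}

Realise $\Pi$ as the space of compactly supported functions $f$ on $G$ with $f(jg)=\lambda(j)f(g)$ for $j\in J$. The functions supported on $J$ form a copy of $\lambda$ in $\Pi^\theta$, which generates $\Pi$. We show that there are no other functions in $\Pi^\theta$.

Let $f\in\Pi^\theta$ and suppose $f(g)\neq0$. Then $g$ intertwines $\theta$, so it lies in $J^1_xG_EJ^1_x$ by (S2). To prove that $g\in J$, we may translate $f$ by an element of $J^1_x$ and assume that $g\in G_E$. Put $y=gx$. The character $\theta'(k)=\theta(g^{-1}kg)$ of $H^1_y$ lies in $\Cc_y$, and
\[
\lambda(k)f(g)=f(kg)=\theta'(k)f(g)\qquad\text{for }k\in J\cap H^1_y .
\]
Suppose that $y\neq x$, and write $y=x+t\mu$ with $\mu\neq0$ and $t>0$, by (B1). Then $J\cap U_\mu\subseteq H^1_y\cap U_\mu$ by Lemma~\ref{lem:line}\ref{line2}, and $\theta'$ is trivial on the latter group by (S4). So $f(g)$ is fixed by $J\cap U_\mu$, contrary to~\eqref{eq:nofixed}. Hence $gx=x$, that is, $g\in P_x\subseteq J$. This proves $\Pi^\theta=\lambda$.

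Let $\Pi'$ be a non-zero subrepresentation of $\Pi$. Evaluation at $1$ is a non-zero $J$-map $\Pi'\to\lambda$. As $H^1_x$ is pro-$p$, it follows that $\Pi'\cap\Pi^\theta\neq0$. So $\Pi'$ contains $\lambda$, and $\Pi'=\Pi$. Finally, $\Pi$ has a non-zero matrix coefficient supported on $J$, so it is cuspidal.
\end{proof}

\begin{thm}\label{thm:exhaust}
Every irreducible cuspidal representation $\pi$ of $G$ is isomorphic to $\ind_J^G\lambda$ for some cuspidal type $(J,\lambda)$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:char}, there are $\beta$, $x$ and $\theta\in\Cc_x$ with $\pi^\theta\neq0$. Choose an adapted extension $\kappa$, by Theorem~\ref{thm:ext}, and write $\pi^\theta=\kappa\otimes\tau'$. Let $\tau$ be an irreducible subrepresentation of $\tau'$.

Let $\mu\neq0$ split $x$. Then $\pi_{U_{-\mu}}=0$, so Theorem~\ref{thm:jacquet}, applied to $-\mu$, shows that $\pi^\theta$ has no non-zero vector fixed by $J_x\cap U_\mu$. Since $\Ww_\mu\neq0$, Lemma~\ref{lem:local} gives
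\[
\tau^{\sU_\mu}=0 .
\]
In particular $\sU_\mu\neq1$. As this holds for all such $\mu$, the point $x$ is cuspidal by (B4), and $\tau$ has cuspidal restriction to $\sG_x^\circ$ by (B3). By Lemma~\ref{lem:beta}, the pair $(J_x,\kappa\otimes\tau)$ is a cuspidal type. Frobenius reciprocity gives a non-zero map $\ind_{J_x}^G(\kappa\otimes\tau)\to\pi$, which is an isomorphism by Theorem~\ref{thm:irred}.
\end{proof}

\begin{remark}\label{rem:conj}
If one grants the intertwining formula for a semisimple character and its transfer~\cite[Theorem~C(i)]{KS}, the proof of Theorem~\ref{thm:irred} also gives the conjugacy theorem~\cite[Theorem~B]{KS}. Suppose that a second cuspidal type, attached to the transfer $\theta_z$, induces to $\Pi$. With that formula in place of (S2), some $f\in\Pi^{\theta_z}$ is non-zero at some $g\in G_E$. As before, \eqref{eq:nofixed} forces $gz=x$, and then $g$ conjugates $\theta_z$ to $\theta$. So $g$ conjugates the second type, which is $\Pi^{\theta_z}$, to $\Pi^\theta=\lambda$.
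\end{remark}

\end{document}
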